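\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Ints}{\mathbb Z}
\newcommand{\Rats}{\mathbb Q}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\hs}{\mathfrak h}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\wreath}{\,\mathrm{wr}\,}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Torsion-free barely transitive permutation groups}
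\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A transitive group of permutations of an infinite set is barely
transitive if all orbits of all its proper subgroups are finite.
Hartley asked whether such a group can be torsion-free.
We show that there are $2^{\aleph_0}$ torsion-free examples.
They are simple and totally imprimitive, and so they settle both
Problem~15.21 and Problem~15.23 of the Kourovka Notebook.
They are direct limits of hyperbolic groups, each acting on a finite
set as an iterated wreath product.
To keep enough finite quotients available we are led to a study of
the actions of hyperbolic groups on cube complexes.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Neumann, Praeger and Smith \cite{NPS} have described the infinite
permutation groups whose infinite normal subgroups are all transitive,
assuming that a stabiliser has the minimal condition on normal
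subgroups.
One of their basic examples, the Pr\"ufer group acting regularly, has
a much stronger property, which constrains all subgroups and not only
the normal ones.
Following Hartley \cite{Har}, a transitive group of permutations of an
infinite set is called {\it barely transitive\/} if every orbit of
every proper subgroup is finite.

Most of the literature on these groups concerns the locally finite
case.
There they are $p$-groups, and by a theorem of Hartley and
Kuzucuo\u{g}lu \cite{HK} they are never simple.
Beyond that case even the basic questions of existence have remained
open.
Hartley asked whether there is a torsion-free barely transitive group
\cite[Problem~15.21]{Kou}.
A second question \cite[Problem~15.23]{Kou} is whether there is a
barely transitive group that is not locally finite but is
{\it totally imprimitive}, meaning that every finite set of points lies
in a finite block.
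Properties that such groups would have to possess are studied in
\cite{Kuz} and \cite{BK}.
We answer both questions affirmatively.

\bigskip
{\sc Notation and terminology}.
\begin{itemize}
\item
Permutations act on the right.
Homomorphisms, and isometries of cube complexes, are written on the left.
\item
We write $\calC$ for the class of non-cyclic hyperbolic groups that act
freely and cocompactly on a CAT(0) cube complex.
These groups are torsion-free.
In them the centraliser of a non-trivial element is infinite cyclic and
malnormal, and a subgroup of finite index in a non-cyclic subgroup is
non-abelian.
\item
A homomorphism $\theta:\Gamma\to\bar\Gamma$ {\it respects\/} a set $B$
of non-trivial elements if it maps $C_\Gamma(g)$ isomorphically onto
$C_{\bar\Gamma}(\theta(g))$ for every $g\in B$.
In particular $\theta(g)\neq1$ for such $g$.
\end{itemize}

The known barely transitive groups are periodic.
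The following are typical.

\begin{exa}
The Pr\"ufer group $C_{p^\infty}$, acting regularly, is barely
transitive and totally imprimitive.
Hartley \cite{Har} found non-abelian examples among the soluble
$p$-groups of Heineken--Mohamed type.
\end{exa}

\begin{exa}
Ol'shanskii's infinite groups whose non-trivial proper subgroups all
have order $p$ (see \cite{Ol1}) are barely transitive in their regular
actions, but not totally imprimitive.
The same device is of no use for his torsion-free groups with cyclic
proper subgroups, because those subgroups are infinite.
\end{exa}

The following standard observation indicates what a torsion-free
example must be like.

\begin{obs}\label{Obs:simple}
In a barely transitive group every proper subgroup is residually finite
and every proper normal subgroup has finite exponent.
In particular, a torsion-free barely transitive group is simple.
\end{obs}

{\it Proof}.\quad
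A proper subgroup acts faithfully with finite orbits, so it is
residually finite.
If it is normal then its orbits have a common length $n$, and its
exponent divides $n!$.

\bigskip
A residually finite group with the minimal condition on normal
subgroups is finite.
So the groups that we seek lie outside the class described in
\cite{NPS}, although their non-trivial normal subgroups are transitive.
Here is our main result.

\begin{thm}\label{Thm:main}
There are $2^{\aleph_0}$ pairwise non-isomorphic countable torsion-free
barely transitive permutation groups.
They may be taken to be totally imprimitive, and such that the
centraliser of every non-trivial element is cyclic.
\end{thm}

{\sc Remark~1}.\quad
These groups are simple and not finitely generated, and all their proper
subgroups are residually finite.
Thus the theorem of Hartley and Kuzucuo\u{g}lu does not extend from
locally finite groups to locally residually finite groups.

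\bigskip
Two of our ideas have parallels in \cite{NPS}.
The first resembles that of their Observation~1.1: a subgroup is the whole
group once it is large enough both in its action and in its intersection
with a stabiliser.
They have transitivity and use it to pass from the stabiliser to the
group.
We arrange that every non-cyclic subgroup contains large pieces of the
stabiliser, after which only its action on finite sets needs to be
examined.
The second resembles a step in the proof of their Theorem~1.3, where finitely
many conjugates of a subnormal subgroup are shown to generate their
direct product, the factors being permuted transitively.
We use an argument of this kind to manufacture wreath products.
Their merit is that a subgroup which contains all base factors but one,
and moves that one, must contain them all.
The two ideas are made effective by the next two theorems.

\begin{thm}\label{Thm:quotient}
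Let $\Gamma\in\calC$, let $N$ be a normal subgroup of finite index, let
$K$ be a non-cyclic subgroup of $N$, and let
$B\subseteq\Gamma\setminus\{1\}$ be finite.
There is a homomorphism $\theta$ of\/ $\Gamma$ onto a group in $\calC$,
respecting $B$, such that
$$
 \ker\theta\leq N,\qquad \theta(K)=\theta(N),\qquad
 K\cap\ker\theta\neq\{1\}.
$$
\end{thm}

\begin{thm}\label{Thm:wreath}
Let $\Gamma\in\calC$, let $K$ be a non-cyclic subgroup, and let $P$ be
a finite perfect group, possibly trivial.
There are a finite set $\Lambda$ with $|\Lambda|\geq4$ and a
homomorphism $\beta:\Gamma\to P\wreath\Alt(\Lambda)$ such that
$\beta(K)=\beta(\Gamma)\geq P^\Lambda$.
\end{thm}

{\sc Remark~2}.\quad
The method of enlarging a subgroup by adding small cancellation
relations is due to Ol'shanskii \cite{Ol2}, and we use it in the form
given by Osin \cite{Osin}.
Ershov and Jaikin-Zapirain \cite{EJ} showed, by Golod--Shafarevich
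methods, how certain subgroups can be given finite index while many
finite quotients are retained.
For us the finite quotients come from Agol's theorem \cite{Agol}, which
is why we must stay within~$\calC$; hyperbolicity alone does not ensure
residual finiteness \cite{OA}.
Cubulated quotients have been obtained by Futer and Wise \cite{FW} for
random relators, and by Arenas \cite{Are} for relators built from a
specially chosen free subgroup.
We are not free to choose $K$, and it may stabilise a hyperplane, in
which case cubical small cancellation theory does not apply to relators
drawn from it.
We deal with this by changing the cube complex
(Theorem~\ref{Thm:cube}).

\bigskip
Theorem~\ref{Thm:main} is deduced from the other two theorems in
\S\ref{s:main}.
They are proved in \S\ref{s:quotient} and \S\ref{s:wreath}, and the
change of cube complex is carried out in \S\ref{s:cubes}.

\section{Proof of Theorem~\ref{Thm:main}}\label{s:main}

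We construct, for $k\geq0$, groups $\Gamma_k\in\calC$ and homomorphisms
$\Gamma_k\to\Gamma_{k+1}$, finite sets $\Delta_k\subset\Delta_{k+1}$,
perfect transitive groups $P_k\leq\Sym(\Delta_k)$, and epimorphisms
$\pi_k:\Gamma_k\to P_k$.
Write $V_k:=\ker\pi_k$, and let $L_k$ be the image of $\Gamma_0$
in~$\Gamma_k$.
At each stage finitely many non-trivial elements will have been declared
{\it protected\/}, and all later homomorphisms of the sequence will
respect their images.
Each step also deals with one ordered pair of elements from one of the
groups already constructed.
The groups are countable, so we may arrange that for every $i$ every
pair from $\Gamma_i$ is dealt with infinitely often.

Let $\Gamma_0$ be free of rank $2$, let $\Delta_0$ be a single point,
and let $P_0:=\{1\}$.
We protect the commutator of the two free generators, so that no $L_k$
is cyclic.
The passage from $k$ to $k+1$ has two parts.

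\medskip
{\it Enlarging the set}.\quad
Apply Theorem~\ref{Thm:wreath} to the non-cyclic subgroup
$L_k\cap V_k$ of $\Gamma_k$.
This gives $\beta_k:\Gamma_k\to P_k\wreath\Alt(\Lambda_k)$ with
\begin{equation}\label{eq:A}
 A_k:=\beta_k(\Gamma_k)=\beta_k(L_k\cap V_k)\geq P_k^{\Lambda_k}.
\end{equation}
Adjoin a new point $0$ to $\Lambda_k$ and define
$$
 \Delta_{k+1}:=\Delta_k\times(\Lambda_k\cup\{0\}),\qquad
 P_{k+1}:=P_k\wreath\Alt(\Lambda_k\cup\{0\}),
$$
with the imprimitive action.
Then $P_{k+1}$ is perfect and transitive.
Identify $\Delta_k$ with $\Delta_k\times\{0\}$ and put
$\Sigma_k:=\Delta_k\times\Lambda_k$.
Letting $\Gamma_k$ act through $\pi_k$ on $\Delta_k$ and through
$\beta_k$ on $\Sigma_k$ we obtain a homomorphism $\Gamma_k\to P_{k+1}$.
Extend it to an epimorphism $\pi:\Gamma_k*F\to P_{k+1}$, where $F$ is
free of suitable finite rank.
The free product lies in $\calC$, and the inclusion of $\Gamma_k$
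respects every non-trivial element.

\medskip
{\it Enlarging a subgroup}.\quad
Let $(a,b)$ be the image in $\Gamma_k*F$ of the pair whose turn it is.
If $a\neq1$ we protect $a$.
If $a$ and $b$ commute we put $\Gamma_{k+1}:=\Gamma_k*F$.
Otherwise $\Gamma_{k+1}$ is the quotient of $\Gamma_k*F$ given by
Theorem~\ref{Thm:quotient}, with $N:=\ker\pi$, with
$K:=\gen{a,b}\cap N$, and with $B$ the set of protected elements.
In both cases $\pi$ induces an epimorphism
$\pi_{k+1}:\Gamma_{k+1}\to P_{k+1}$.
In the second case the image of $\gen{a,b}$ contains $V_{k+1}$.

\medskip
Let $G$ be the direct limit of the groups $\Gamma_k$ and let
$\Omega:=\bigcup\Delta_k$.
Then $G$ is countable and torsion-free.
The actions $\pi_k$ are compatible, so $G$ acts on the infinite set
$\Omega$.
It is transitive, and each $\Delta_k$ is a block.
A finitely generated subgroup preserves $\Delta_k$ for all large $k$,
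and therefore has finite orbits.
Moreover:
\begin{itemize}
\item[(a)] {\it the centraliser of a non-trivial element of $G$ is cyclic};
\item[(b)] {\it a non-cyclic subgroup of $G$ contains the image of $V_j$
for infinitely many~$j$}.
\end{itemize}
For (a), a representative $a$ of the given element is protected at some
stage.
Anything that commutes with it in $G$ does so in some $\Gamma_j$, and
hence comes from the cyclic group that centralised $a$ when it was
protected.
For (b), a non-cyclic subgroup is non-abelian by~(a), and a pair
representing two of its non-commuting elements is dealt with infinitely
often.

Fix $i<j$.
Regard $P_i$ as a subgroup of $P_j$ fixing all points outside
$\Delta_i$.
The stabiliser of $\Delta_i$ in $P_j$ induces exactly $P_i$ on it.
So $P_i$ has one conjugate in $P_j$ for each translate of the block
$\Delta_i$, and we call this the {\it factor\/} belonging to that block.
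With respect to the partition
$\Delta_j=\Delta_i\cup\Sigma_i\cup\cdots\cup\Sigma_{j-1}$, the group
induced by $\Gamma_i$ lies in $P_i\times A_i\times\cdots\times A_{j-1}$.
We claim that
\begin{equation}\label{eq:V}
 \mbox{$V_i$ induces $\{1\}\times A_i\times\cdots\times A_{j-1}$
 on $\Delta_j$.}
\end{equation}
Indeed, for $i\leq k<j$ consider the elements of $\Gamma_0$ that act
trivially on $\Delta_k$.
Their images in $\Gamma_i$ lie in $V_i$, and by \eqref{eq:A} they induce
all of $A_k$ on $\Sigma_k$.
Downward induction on $k$ now shows that the group induced by $V_i$
contains $A_k\times\cdots\times A_{j-1}$, which proves \eqref{eq:V}.
Every translate of $\Delta_i$ in $\Delta_j$, other than $\Delta_i$
itself, lies in one of the sets $\Sigma_k$ with $i\leq k<j$, and its
factor lies in $P_k^{\Lambda_k}\leq A_k$.
So the group in \eqref{eq:V} contains the factors of all these blocks.

Now let $K$ be a subgroup of $G$ with an infinite orbit, and let
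$x\in G$.
We show that $x\in K$.
Since $K$ is not cyclic, by~(b) we may choose $i$ such that $K$ contains
the image of $V_i$, the element $x$ comes from $\Gamma_i$, and
$\Delta_i$ meets the infinite orbit.
Then some $y\in K$ moves the block $\Delta_i$.
Using (b) again, choose $j>i$ such that $K$ contains the image of $V_j$
and $y$ comes from $\Gamma_j$.
Let $K_j$ be the preimage of $K$ in $\Gamma_j$.
The group $\pi_j(K_j)$ contains the group in \eqref{eq:V}, and hence the
factor belonging to $\Delta_i^{\,y}$.
Conjugating by $y^{-1}$ we see that it contains $P_i$ as well.
Therefore
$$
 \pi_j(K_j)\geq P_i\times A_i\times\cdots\times A_{j-1},
$$
and this group contains the permutation that $x$ induces on $\Delta_j$.
As $K_j\geq\ker\pi_j$ it follows that $x\in K$.
Thus $K=G$.

Next we check that the action is faithful.
Its kernel $M$ does not contain the image of any $V_i$, by
\eqref{eq:A} and \eqref{eq:V}, so $M$ is cyclic by~(b).
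If $M\neq\{1\}$ then $C_G(M)$ has index at most $2$ in $G$ and is cyclic
by~(a).
Then $G$ would be finitely generated and its orbits would be finite.
Hence $M=\{1\}$, and $G$ is a barely transitive, totally imprimitive
permutation group.

Finally we vary the construction.
Between the two parts of each step apply Theorem~\ref{Thm:quotient} to
$\Gamma_k*F$, with $N:=\ker\pi$, $K:=L_k\cap N$ and $B$ the protected
set, and choose $u\neq1$ in $K\cap\ker\theta$.
Then {\it either\/} continue with the quotient in place of
$\Gamma_k*F$, {\it or\/} keep $\Gamma_k*F$ and protect $u$.
The arguments above are unaffected.
In the first case $u$ dies in $G$ and in the second it survives.
So the different sequences of decisions yield $2^{\aleph_0}$ different
kernels for the map $\Gamma_0\to G$.
There are only countably many homomorphisms from $\Gamma_0$ to any one
countable group, and so $2^{\aleph_0}$ isomorphism types occur.
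This proves Theorem~\ref{Thm:main}.

\section{Proof of Theorem~\ref{Thm:quotient}}\label{s:quotient}

We use standard facts about hyperbolic groups and quasi-geodesics
\cite{BH, Ol2}, and two small cancellation theorems.
The first combines Lemma~5.1 and Theorem~7.5 of Osin's paper
\cite{Osin}.

\medskip\noindent
{\bf (O)}\quad
{\it Let $\Gamma$ be hyperbolic relative to $E_1,\ldots,E_q$, where
$E_1\cap E_2=\{1\}$, and let $t\in\Gamma$.
There are an integer $n_0$ and a finite subset $\Phi$ of\/ $\Gamma$ with
the following property.
Suppose that $n\geq n_0$, that $a_1,\ldots,a_n\in E_1\setminus\Phi$ and
$b_1,\ldots,b_n\in E_2\setminus\Phi$, and that the $4n$ elements
$a_i^{\pm1}, b_i^{\pm1}$ are distinct.
Then each $E_j$ embeds in $\Gamma/\ncl{ta_1b_1\cdots a_nb_n}$, and this
group is hyperbolic relative to their images.}

\medskip
The second is the one-relator case of a theorem of Futer and Wise
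\cite[Theorem~3.5]{FW}.
The {\it carrier\/} of a hyperplane is the union of the closed cubes
that meet it.

\medskip\noindent
{\bf (FW)}\quad
{\it Let $\Gamma$ act freely and cocompactly on a {\rm CAT(0)} cube
complex $X$.
Let $\gen r$ be a maximal cyclic subgroup that is the stabiliser of a
convex subcomplex $\tilde Y$.
Suppose that $Y:=\tilde Y/\gen r$ is compact and deformation retracts to
the image of a combinatorial axis of $r$, and let $\|Y\|$ be the least
length of an essential closed edge-path in $Y$.
Suppose also that
\begin{itemize}
\item[(i)]
the intersections of $\tilde Y$ with its other translates, and with
carriers of hyperplanes disjoint from it, have diameter less than
$\|Y\|/20$;
\item[(ii)]
every hyperplane of\/ $Y$ has contractible complement, and has an
embedded carrier of diameter less than $\|Y\|/20$.
\end{itemize}
Then $\Gamma/\ncl r$ acts freely and cocompactly on a {\rm CAT(0)} cube
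complex.}

\begin{lem}\label{l:relator}
Let $\Gamma\in\calC$, let $K$ be a non-cyclic subgroup, let
$t\in\Gamma$, and let $B\subseteq\Gamma\setminus\{1\}$ be finite.
There exists $r\in tK$ such that $r\neq1$, $\Gamma/\ncl r\in\calC$, and
the natural map respects $B$.
\end{lem}

{\it Proof}.\quad
We may suppose that $B$ contains a commutator, so that a quotient
respecting $B$ is not cyclic.
By Theorem~\ref{Thm:cube} below, there are a free cocompact action of
$\Gamma$ on a CAT(0) cube complex $X$ and an element $f\neq1$ of $K$ no
non-trivial power of which stabilises a hyperplane.
This remains true when $X$ is subdivided, and then every non-trivial
element has a combinatorial axis \cite{Hag}.
Since $K$ is non-elementary we can choose $h\neq1$ in $K$ such that
$E_1:=C_\Gamma(f)$ and $E_2:=C_\Gamma(h)$ are not conjugate \cite{Ol2}.
Define
$$
 r:=t\,f^{M+1}h^{M+1}f^{M+2}h^{M+2}\cdots f^{M+n}h^{M+n}.
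$$
We shall take $n$ large, and then $M\geq n$ large.
In this proof `bounded' and `constant' mean independent of $n$ and $M$.

Extend $E_1,E_2$ to a finite family of pairwise non-conjugate maximal
cyclic subgroups that includes a conjugate of $C_\Gamma(g)$ for each
$g\in B$.
Then $\Gamma$ is hyperbolic relative to this family
\cite[Theorem~2.1]{Osin}.
By (O), if $n$ and $M$ are large then these subgroups embed in
$\bar\Gamma:=\Gamma/\ncl r$, which is hyperbolic relative to them and
hence hyperbolic.
It will suffice to verify the hypotheses of (FW).
For then $\bar\Gamma$ is torsion-free, so its peripheral subgroups are
malnormal, the natural map respects $B$, and $\bar\Gamma\in\calC$.

Fix a vertex $o$ and edge-paths from $o$ to $fo$, $ho$ and $to$.
The word $\cdots rrr\cdots$ then spells out an $r$-invariant path $p$
through $o$.
Call the part of $p$ spelled by a syllable $f^m$ or $h^m$ a
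{\it segment}.
If it begins at $uo$ then its {\it coset\/} is $uE_1$ or $uE_2$
respectively, and it lies within bounded distance of the image of $o$
under that coset.
The lengths of segments lie between two positive constant multiples
of~$M$.
Since $E_1,E_2$ form a malnormal family of quasiconvex subgroups,
\begin{equation}\label{eq:overlap}
 \parbox{290pt}{bounded neighbourhoods of segments with different
 cosets, in $p$ or its translates, intersect in sets of bounded
 diameter.}
\end{equation}
This applies to consecutive segments of $p$.
So for large $M$ the local-to-global principle shows that $p$ is a
quasi-geodesic with bounded constants.
In particular $r\neq1$.
Also different segments of $p$ have different cosets: otherwise a
segment of the other type between them would lie close to their common
coset, which is impossible for the same reason as \eqref{eq:overlap}.

Let $\ell$ be a combinatorial axis of $r$ and $\tilde Y$ its convex
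hull.
Every vertex of $\tilde Y$ lies on a geodesic joining two vertices of
$\ell$, so $\tilde Y$, $\ell$ and $p$ are at bounded Hausdorff distance
from one another.
Thus $Y:=\tilde Y/\gen r$ is compact.
It deformation retracts to $\ell/\gen r$, because the inclusion is a
homotopy equivalence.
Also $\|Y\|\geq c_1nM$ for a constant $c_1>0$.

\medskip
{\it There is a constant $c_2$ such that $\tilde Y$ meets the carrier of
any hyperplane $U$ in a set of diameter at most $c_2M$}.
For carriers are convex, so that otherwise a whole $f$-segment of $p$,
beginning at $uo$ say, lies within bounded distance of $U$.
The hyperplanes $f^{-i}u^{-1}U$ for $0\leq i\leq M$ then all pass within
bounded distance of $o$.
For large $M$ two of them coincide, contrary to the choice of $f$.

\medskip
{\it Given a constant $D$, there is a constant $c_3$ such that if
$\tilde Y$ meets the $D$-neighbourhood of $g\tilde Y$ in a set of
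diameter more than $c_3M$ then $g\in\gen r$}.
For, by taking $c_3$ large, we obtain subpaths of $p$ and $gp$ that are
at bounded Hausdorff distance and contain any prescribed number of
segments.
A segment well inside either subpath is covered by bounded
neighbourhoods of boundedly many segments of the other.
By \eqref{eq:overlap} those with a different coset account for only a
bounded part of it.
So for large $M$ these segments of $p$ and $gp$ are matched in pairs,
matched segments having the same coset and being at bounded Hausdorff
distance.
In particular, consecutive segments are matched with consecutive
segments.
The letter $t$ occurs only once in every $2n$ segments.
Hence, if $n\geq4$, among eight consecutive matched pairs there are three
consecutive ones that are not interrupted by $t$ in either path.
Let the middle segments run from $uo$ to $uk^mo$ in $p$, and from $gu'o$
to $gu'k^{m'}o$ in $gp$, where $k\in\{f,h\}$.
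As $E_1\cap E_2=\{1\}$, the cosets of two adjoining segments have just
one element in common, namely the one at which they join.
Therefore $\{u,uk^m\}=\{gu',gu'k^{m'}\}$.
Since $m,m'>0$ this gives $u=gu'$ and $m=m'$.
But the syllable $k^m$ occurs only once in $r$, so $u'\in\gen ru$ and
$g\in\gen r$.

\medskip
The last assertion shows that $\gen r$ is the stabiliser of $\tilde Y$.
It also shows that $\gen r$ is maximal cyclic, since a root of $r$ takes
$\ell$ to a geodesic with the same ends.
Choose $n$ so that $c_1n>20\max(c_2,c_3)$.
Then (i) holds.
Each hyperplane $U$ of $\tilde Y$ crosses $\ell$ exactly once.
Its carrier in $\tilde Y$ has diameter less than $\|Y\|/20$, so is
disjoint from its other $\gen r$-translates and embeds in $Y$.
The complement of the image of $U$ in $Y$ is homeomorphic to the part of
$\tilde Y$ strictly between $U$ and $rU$, which is convex and so
contractible.
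Thus (ii) holds, and the lemma is proved.

\bigskip
To deduce Theorem~\ref{Thm:quotient}, adjoin to $B$ a non-trivial
commutator of two elements of $K$.
Apply the lemma first with $t=1$, and then repeatedly, letting $t$ run
through the images of a finite set of generators of $N$.
The image of $K$ remains non-cyclic because $B$ is respected.
Every relator lies in the image of $N$, the first is a non-trivial
element of $K$, and at the end the image of $K$ contains that of $N$.

\section{Proof of Theorem~\ref{Thm:wreath}}\label{s:wreath}

By Theorem~\ref{Thm:quotient}, with $N=\Gamma$, we may pass to a quotient
and assume that $K=\Gamma$.
Choose $q\geq2$ so that $P$ can be generated by $q-2$ elements, and let
$F$ be free of rank $q$.
The main step is the following.

\begin{lem}\label{l:product}
There are an integer $n$, a non-trivial normal subgroup $D$ of $F$, and
a homomorphism $\Gamma\to F\wreath\Sym(n)$ whose image contains $D^n$.
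\end{lem}

{\it Proof}.\quad
A subgroup of finite index in $\Gamma$ embeds in a right-angled Artin
group \cite{Agol, HW}, and being non-abelian it maps onto a free group of
rank $2$ \cite{AM}.
Hence some normal subgroup $N_0$ of finite index has an epimorphism
$\psi$ onto a free group $F_0$ of finite rank greater than $q$.
Put $N:=[N_0,N_0]N_0^3$ and $F_1:=\psi(N)=[F_0,F_0]F_0^3$.
The finite group $\Gamma/N$ acts on $\Hom(N,\Rats)$.
Let $W\cong\Hom(F_1,\Rats)$ be the subspace of maps that factor through
$\psi$.
It is $N_0$-invariant, and $\dim W>q$.

No element $g$ of $\Gamma$ acts as $-1$ on $W$.
For if it did then $[y,g]$ would act trivially on $W$ for all $y\in N_0$.
Since $F_0/F_1$ acts faithfully on $F_1/[F_1,F_1]$ by \cite{AL}, this
would give $\psi([y,g])\in F_1$.
Take an epimorphism $\chi:F_0\to\Ints$ and an element $y$ with
$\chi\psi(y)=1$.
The element $g$ negates $\chi\psi$ on $N$, hence on $N_0$.
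So $\chi\psi([y,g])=-2$, whereas $\chi(F_1)=3\Ints$.

An element that preserves every $q$-dimensional subspace of $W$
preserves every line in $W$.
It therefore acts on $W$ as a scalar of finite order, which must be~$1$.
For any other element of $\Gamma/N$ the invariant $q$-dimensional
subspaces form a proper closed subvariety of the Grassmannian, and the
rational points of this irreducible variety are dense.
So there is a $q$-dimensional subspace $W'$ of $W$ whose stabiliser in
$\Gamma$ acts trivially on $W$.
Every basis of $F_1/[F_1,F_1]$ lifts to a free basis of $F_1$.
Hence there is an epimorphism $\sigma:N\to F$ such that $W'$ consists of
the maps that factor through $\sigma$.

Let $R:=\ker\sigma$, and let $S$ be its normaliser in $\Gamma$.
An element of $S$ preserves $W'$, so the automorphism that it induces on
$F\cong N/R$ is trivial on $F/[F,F]$.
This automorphism has finite order in $\Out(F)$.
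The kernel of $\Out(F)\to\GL(q,\Ints)$ is torsion-free \cite{BT}, so the
automorphism is inner.
As $F$ has trivial centre, $\sigma$ extends to a homomorphism $S\to F$.

Let $n:=|\Gamma:S|$, and let $\Gamma\to F\wreath\Sym(n)$ be the induced
homomorphism.
It takes $N$ into the base group, and the kernels of the $n$ coordinates
on $N$ are the distinct conjugates $R_1=R,R_2,\ldots,R_n$ of $R$.
None of these contains another, because every element of $\Gamma$ has a
positive power that normalises them all.
So $\sigma(R_2),\ldots,\sigma(R_n)$ are non-trivial normal subgroups of
$F$.
Such subgroups have trivial centraliser, so their iterated commutator is
non-trivial.
Put $T_1:=N\cap R_2\cap\cdots\cap R_n$ and $D:=\sigma(T_1)$.
Then $D$ is a non-trivial normal subgroup of $F$, and the image of $T_1$
is $D\times\{1\}\times\cdots\times\{1\}$.
The images of the conjugates of $T_1$ generate the direct product $D^n$,
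as required.

\bigskip
Now $F$ embeds as a subgroup of finite index in $\SL(2,\Ints)$.
Reduction modulo a large prime $l$ gives an epimorphism from $F$ to the
simple group $T:=\PSL(2,l)$ that is non-trivial on $D$, and so maps $D$
onto $T$.
The regular wreath product $P\wreath T$ can be generated by $q$
elements.
By Gasch\"utz's lemma \cite{Gas} our epimorphism therefore lifts to an
epimorphism $F\to P\wreath T$.
The image $\bar D$ of $D$ is normal and contains an element $g$ outside
the base group.
If $u,v$ lie in one base factor then $u^g$ lies in another, and
$[u^{-1},v]=[[u,g],v]\in\bar D$.
Since $P$ is perfect, $\bar D$ contains the base group, and so
$\bar D=P\wreath T$.

Composing, we obtain $\beta:\Gamma\to(P\wreath T)\wreath\Sym(n)$ with
image containing $(P\wreath T)^n$.
Put $\Lambda:=T\times\{1,\ldots,n\}$.
Since $T$ is perfect and of even order, $T\wreath\Sym(n)$ acts on
$\Lambda$ by even permutations.
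Thus $\beta$ maps $\Gamma$ into $P\wreath\Alt(\Lambda)$, and its image
contains $P^\Lambda$.
This proves Theorem~\ref{Thm:wreath}.

\section{Some relevant geometry of cube complexes}\label{s:cubes}

It remains to prove the following theorem, which was used in
Lemma~\ref{l:relator}.

\begin{thm}\label{Thm:cube}
Let $\Gamma\in\calC$ and let $K$ be a non-cyclic subgroup.
There are a free cocompact action of\/ $\Gamma$ on a {\rm CAT(0)} cube
complex, and an element $f\neq1$ of $K$, such that no non-trivial power
of $f$ stabilises a hyperplane.
\end{thm}

The new hyperplanes will be made from pieces of old ones, in the spirit
of the bending of Fioravanti and Hagen \cite{FH}.
The pieces are taken from a random family, which is dense enough to cut
every conjugate of $K$ but sparse enough to preserve quasiconvexity.

Let $\Gamma$ act freely and cocompactly on a CAT(0) cube complex $X$.
We identify $X$, its half-spaces and the carriers of its hyperplanes with
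their sets of vertices, and use the edge metric.
The Gromov product $(a|b)_z$ is the distance from $z$ to the median of
$a,b,z$.
Hence $(a|b)_z\geq\dist(z,A)$ whenever $a,b$ lie in a convex set $A$,
such as a carrier.
Fix $\delta\geq1$ such that
$(a|c)_z\geq\min\{(a|b)_z,(b|c)_z\}-\delta$ for all vertices $a,b,c,z$.

Say that $C\subseteq X$ {\it separates\/} the boundary point $\xi$ from
the boundary point $\eta$ if it contains all the vertices in some
neighbourhood of $\xi$ and none of those in some neighbourhood of $\eta$.
Geodesics that join vertices near $\xi$ stay near $\xi$, and likewise for
$\eta$.
So the following two conditions together ensure that $C$ separates $\xi$
from $\eta$: a geodesic line from $\eta$ to $\xi$ has an initial ray
outside $C$ and a final ray inside $C$; and neither point is a limit of
edges that leave $C$.

\begin{lem}\label{l:line}
Every geodesic line $\lambda$ crosses a hyperplane whose carrier has
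neither end of $\lambda$ as a limit point.
\end{lem}

{\it Proof}.\quad
Suppose that a carrier contains $\lambda(j)$ and has the limit point
$\lambda(+\infty)$.
Being convex, it contains a ray joining them, and so it passes within a
distance depending only on $\delta$ of $\lambda(i)$ for all $i\geq j$.
The number of carriers that meet a ball of given radius is bounded.
So only finitely many of the hyperplanes crossed by $\lambda$ behave in
this way, and the same holds for the other end.
But $\lambda$ crosses infinitely many hyperplanes.

\bigskip
By the theorems of Agol \cite{Agol} and Haglund and Wise \cite{HW}, a
normal subgroup $\Gamma^\circ$ of finite index embeds in a finitely
generated right-angled Artin group $A$, and $X$ embeds equivariantly as a
convex subcomplex of the standard cube complex of $A$.
The hyperplanes of that complex labelled by a generator $v$ correspond to
the cosets $gA_v$, where $A_v$ is generated by the generators adjacent to
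$v$.
Embed $A$ in the corresponding graph product of infinite dihedral groups
$\gen{a_v,b_v}$, with $a_v,b_v$ involutions, by $v\mapsto a_vb_v$, as in
\cite{HsW}.
This graph product is a right-angled Coxeter group, and so is linear over
$\Ints$.
The centraliser of $a_v$ in $A$ is $A_v$, and different $a_v$ are not
conjugate, so the hyperplane is determined by the reflection
$ga_vg^{-1}$.
We therefore have a representation $\rho:\Gamma^\circ\to\GL(e,\Ints)$,
and an injective map $\mu$ from the hyperplanes of $X$ to $e\times e$
integer matrices, such that
\begin{equation}\label{eq:mu}
 \mu(gU)=\rho(g)\mu(U)\rho(g)^{-1}\qquad(g\in\Gamma^\circ).
\end{equation}

Next we find a half-space $\hs$ and elements
$k_1,k_2\in K\cap\Gamma^\circ$ such that $k_1\hs$ and $k_2\hs$ are
disjoint subsets of $\hs$.
Take non-commuting elements $k,y$ of $K\cap\Gamma^\circ$, and let
$k^+,k^-$ be the attracting and repelling points of $k$.
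Then $yk^+\neq k^\pm$.
By Lemma~\ref{l:line} some half-space $\hs$ separates $k^+$ from $k^-$.
For large $m$ the point $\zeta:=k^myk^+$ is different from $k^+$ and has
a neighbourhood whose vertices lie in $\hs$.
As $n\to\infty$ the sets $k^n\hs$ and $k^myk^n\hs$ shrink to $k^+$ and
$\zeta$.
So we may take $k_1:=k^n$ and $k_2:=k^myk^n$ with $n$ large.

Let $U_0$ be the hyperplane that bounds $\hs$.
By a {\it word\/} we shall mean a non-empty positive word in $k_1,k_2$.
As $w$ ranges over the words of length $n$ the half-spaces $w\hs$ are
disjoint subsets of $\hs$, so the $2^n$ hyperplanes $wU_0$ are distinct.

\begin{lem}\label{l:sparse}
There is a positive integer $d$ with the following property.
Given a hyperplane $W$, a vertex $z$ of its carrier, and $R>0$, there are
a normal subgroup $N$ of finite index in $\Gamma$ and an $N$-invariant
family $\calF$ of hyperplanes such that
\begin{itemize}
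\item[(i)]
$W\in\calF$, and the carriers of all other members are at distance more
than $R$ from $z$;
\item[(ii)]
a ball of radius $R$ meets the carriers of at most $d$ members of $\calF$;
\item[(iii)]
for every $g\in\Gamma$ there is a word $w$ with $gwU_0\in\calF$.
\end{itemize}
\end{lem}

{\it Proof}.\quad
Let $g_1,\ldots,g_s$ represent the cosets of $\Gamma^\circ$.
If $w$ has length $n$ then $g_iwU_0$ is the image of $g_iU_0$ under a
product of $n$ of the elements $g_ik_1g_i^{-1}$, $g_ik_2g_i^{-1}$ of
$\Gamma^\circ$.
So by \eqref{eq:mu} there is an integer $b\geq2$ such that, for all
$n\geq1$, all entries of these matrices $\mu(g_iwU_0)$ have absolute value
less than $b^n/2$.
Choose $d$ with
$$
 b^{e^2}(2/3)^d<1 .
$$
This choice does not involve $W$, $z$ or $R$.

Let $n$ be large, and define the {\it colour\/} of $U$ to be $\mu(U)$
modulo $b^n$.
By \eqref{eq:mu}, $\Gamma^\circ$ permutes the colours.
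The kernel $N_n$ of $\rho$ modulo $b^n$ fixes them all, and its index in
$\Gamma$ is at most $sb^{e^2n}$.
For $g=g_i$, and hence for every $g\in\Gamma$, the $2^n$ hyperplanes
$gwU_0$ with $w$ of length $n$ have different colours.
There are only finitely many $\Gamma^\circ$-orbits of balls of radius
$R$.
So, $n$ being large, the hyperplanes whose carriers meet any one such ball
have different colours.
Their number is at most some $m$ independent of $n$.

Select the colour of $W$, and select each of the other colours
independently with probability $\varepsilon:=(2/3)^n$.
Let $\calF$ consist of the hyperplanes of the selected colours.
It is $N_n$-invariant, so (ii) need only be tested on one vertex from each
$N_n$-orbit, and (iii) on one element from each coset $N_ng$.
If $\Gamma$ has $v$ orbits on vertices then the probabilities that (i),
(ii), (iii) fail are at most
$$
 m\varepsilon,\qquad vs\,b^{e^2n}\,2^m\varepsilon^d,\qquad
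 s\,b^{e^2n}(1-\varepsilon)^{2^n}\leq s\,b^{e^2n}\exp\bigl(-(4/3)^n\bigr)
$$
respectively.
All three tend to $0$ as $n\to\infty$.
So a suitable $\calF$ exists, and we take $N$ to be the core of $N_n$ in
$\Gamma$.

\bigskip
Put $c:=2d\delta$.
A {\it chain\/} in $\calF$ is a finite sequence of members in which
consecutive terms have intersecting carriers.
Its {\it support\/} is the union of the carriers.

\begin{lem}\label{l:chain}
Suppose that $\calF$ satisfies {\rm(ii)} with $R\geq4c$.
If $a,b$ lie in the support $S$ of a chain in $\calF$ then
$(a|b)_x\geq\dist(x,S)-c$ for every vertex $x$.
\end{lem}

{\it Proof}.\quad
We use induction on the length of the chain.
We may suppose that its terms are distinct, for otherwise a shorter chain
formed from some of them has $a$ and $b$ in its support.
Put $s:=\dist(x,S)$.
Call a term {\it near\/} if its carrier is at distance less than $s+c$
from $x$.
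There is at least one near term.
Divide the chain into {\it links}, each of which is either a single near
term or a maximal run of terms that are not near.
Two vertices in the support of one link have Gromov product at least $s$
at $x$: by convexity for a near term, and by the inductive hypothesis for
a run.
So two vertices in the support of at most $2d+1$ consecutive links have
product at least $s-2d\delta=s-c$.

Suppose that there are more than $d$ near terms.
The first $d+1$ lie within $2d+1$ consecutive links.
Let $p_0,\ldots,p_d$ be vertices of their carriers closest to $x$.
Then
$$
 \dist(p_0,p_j)=\dist(x,p_0)+\dist(x,p_j)-2(p_0|p_j)_x
 <2(s+c)-2(s-c)=4c
$$
for all $j$, and this contradicts (ii).
Hence there are at most $d$ near terms and at most $2d+1$ links, and the
lemma follows.

\bigskip
Say that an element $g$ {\it crosses\/} a hyperplane $U$ if, for each
vertex $o$, the vertices $g^no$ and $g^{-n}o$ are on opposite sides of $U$
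for all large $n$.
Then the non-trivial powers of $g$ also cross $U$.

\begin{lem}\label{l:wall}
Let $\xi,\eta$ be distinct boundary points.
There are a family $\calF$ and a subgroup $N$ as in
Lemma~{\rm\ref{l:sparse}}, a set $C$ that separates $\xi$ from $\eta$, and
a quasiconvex subgroup $Q$, such that
\begin{itemize}
\item[(a)]
$Q$ preserves $C$ and has finitely many orbits on the edges that leave $C$;
\item[(b)]
no element of $Q$ crosses a member of $\calF$.
\end{itemize}
\end{lem}

{\it Proof}.\quad
Let $\lambda$ be a geodesic line from $\eta$ to $\xi$, and let $W$ be the
hyperplane given by Lemma~\ref{l:line}.
We may suppose that it is dual to the edge from $\lambda(-1)$ to
$z:=\lambda(0)$.
There is a number $\kappa$ such that $(a|\lambda(j))_z\leq\kappa$ for all
$j\in\Ints$ and all $a$ in the carrier of $W$.
Apply Lemma~\ref{l:sparse} with $R:=\kappa+\delta+4c$.
Let $\calF_0$ consist of the members of $\calF$ that can be joined to $W$
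by a chain, and let $Z$ be the union of their carriers.
Let $C$ be the set of vertices that are not separated from $z$ by any
member of $\calF_0$.
Then $C$ is convex, $Z$ is connected, and an edge that leaves $C$ has both
its ends in $Z$.
Let $Q$ be the subgroup of $N$ that preserves both $\calF_0$ and $C$.

An element of $N$ that takes one vertex of $Z\cap C$ to another must
preserve $\calF_0$, and then also $C$.
Since $N$ has finitely many orbits on $X$, it follows that $Q$ has
finitely many orbits on $Z\cap C$.
This gives (a).
Let $x$ lie on a geodesic joining $a,b\in Z\cap C$.
Then $x\in C$, and $(a|b)_x=0$, so $\dist(x,Z)\leq c$ by
Lemma~\ref{l:chain}.
A shortest path from $x$ to $Z$ cannot leave $C$, so
$\dist(x,Z\cap C)\leq c$.
Thus $Z\cap C$ is quasiconvex, and therefore so is $Q$.

Let $b$ lie in the carrier of a member of $\calF_0$ other than $W$.
There is a chain avoiding $W$ whose support contains $b$ and some vertex
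$a$ of the carrier of $W$.
By (i) and Lemma~\ref{l:chain}, $(a|b)_z\geq R-c>\kappa+\delta$.
Since $(a|\lambda(j))_z\leq\kappa$, it follows that
$(b|\lambda(j))_z\leq\kappa+\delta$ for all $j$.
Hence neither $\xi$ nor $\eta$ is a limit point of $Z$.
Moreover $b$ is not on $\lambda$, because $(b|b)_z>R$.
So $W$ is the only member of $\calF_0$ that $\lambda$ crosses, and
$\lambda(j)\in C$ precisely when $j\geq0$.
Therefore $C$ separates $\xi$ from $\eta$.

Finally, suppose that $g\in Q$ crosses $U\in\calF$.
For large $n$ the vertices $g^nz$ and $g^{-n}z$ of $Z\cap C$ are on
opposite sides of $U$.
A path joining them in $Z$ contains an edge dual to $U$, and so
$U\in\calF_0$.
But no member of $\calF_0$ separates two vertices of $C$.
This proves (b).

\bigskip
{\it Proof of Theorem~{\rm\ref{Thm:cube}}}.\quad
We begin with the compactness argument of Bergeron and Wise \cite{BW}.
The pairs $(\xi,\eta)$ that a given set separates form an open set, and
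there is a compact set of pairs of distinct boundary points that meets
every $\Gamma$-orbit of such pairs.
So Lemma~\ref{l:wall} provides finitely many systems
$(\calF_i,N_i,C_i,Q_i)$ such that any two distinct boundary points are
separated by some translate $gC_i$.

Call the partitions $\{gC_i,\,X\setminus gC_i\}$ {\it walls}.
By (a), only finitely many walls separate two given vertices.
Sageev's construction gives an action of $\Gamma$ on a CAT(0) cube complex
$X'$ whose hyperplanes correspond equivariantly to the walls.
It also gives an equivariant map from the vertices of $X$ to those of
$X'$, under which the distance between two images is the number of
separating walls.
Because the $Q_i$ are quasiconvex the action on $X'$ is cocompact
(\cite{Sag}; see also \cite{HrW}).

The action is free.
For let $g\neq1$, let $o\in X$, and let $C$ be a translate of some $C_i$
that separates $g^+$ from $g^-$.
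There exists $n_0$ such that $g^no\in C$ and $g^{-n}o\notin C$ for
$n\geq n_0$.
The walls determined by the sets $g^jC$ are therefore distinct, and those
with $|j|\leq n-n_0$ separate $g^{-n}o$ from $g^no$.
So $g$ has an unbounded orbit in $X'$ and fixes no point.

Let $N:=\bigcap N_i$ and $m:=|\Gamma:N|$.
There are only finitely many families $g\calF_i$, say
$\calG_1,\ldots,\calG_l$, and each is $N$-invariant.
By (iii) there are words $w_j$ with $w_jU_0\in\calG_j$.
Define
$$
 f:=w_1^mw_2^m\cdots w_l^m\in K,\qquad v_j:=w_1^m\cdots w_{j-1}^m\,w_j .
$$
Each $w_i^m$ lies in $N$, so $v_jU_0\in\calG_j$.
As $v_j$ is an initial part of the word $f$ we have
$f\hs\subseteq v_j\hs\subsetneq\hs$.
The half-spaces $f^n\hs$, for $n\in\Ints$, are thus strictly decreasing.
Only finitely many hyperplanes separate two vertices, so for any vertex
$o$ we have $f^no\in f\hs$ and $f^{-n}o\notin\hs$ when $n$ is large.
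Hence $f$ crosses $v_jU_0$.
That is, $f$ crosses a member of every family $g\calF_i$.
By (b), no non-trivial power of $f$ lies in any of the groups
$gQ_ig^{-1}$.

The stabiliser of the wall determined by $gC_i$ permutes the edges that
leave $gC_i$, so by (a) it contains $gQ_ig^{-1}$ with finite index.
Therefore no non-trivial power of $f$ stabilises a hyperplane of $X'$.
This completes the proof of Theorem~\ref{Thm:cube}, and with it the proofs
of Theorems~\ref{Thm:main}, \ref{Thm:quotient} and~\ref{Thm:wreath}.

\bigskip
{\sc Comment~1}.\quad
A totally imprimitive group is never finitely generated, and finite blocks
are essential to our argument.
We do not know whether a finitely generated torsion-free group can be
barely transitive.

\bigskip
{\sc Comment~2}.\quad
New generators are added at every step in \S\ref{s:main}, and
Theorem~\ref{Thm:wreath} does not say which subgroup of $\Alt(\Lambda)$ is
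induced.
So the construction gives no control over the number of generators of a
point stabiliser.
Is there a torsion-free barely transitive group whose stabilisers are
finitely generated?

\begin{thebibliography}{99}

\bibitem{Agol}
I. Agol, The virtual Haken conjecture (with an appendix by I. Agol,
D. Groves and J. Manning), {\it Doc. Math.} {\bf 18} (2013), 1045--1087.

\bibitem{AM}
Y. Antol\'{\i}n and A. Minasyan, Tits alternatives for graph products,
{\it J. Reine Angew. Math.} {\bf 704} (2015), 55--83.

\bibitem{Are}
M. Arenas, A cubical Rips construction, arXiv:2202.01048.

\bibitem{AL}
M. Auslander and R. C. Lyndon, Commutator subgroups of free groups,
{\it Amer. J. Math.} {\bf 77} (1955), 929--931.

\bibitem{BT}
G. Baumslag and T. Taylor, The centre of groups with one defining relator,
{\it Math. Ann.} {\bf 175} (1968), 315--319.

\bibitem{BW}
N. Bergeron and D. T. Wise, A boundary criterion for cubulation,
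{\it Amer. J. Math.} {\bf 134} (2012), 843--859.

\bibitem{BK}
C. Betin and M. Kuzucuo\u{g}lu, On locally graded barely transitive
groups, {\it Cent. Eur. J. Math.} {\bf 11} (2013), 1188--1196.

\bibitem{BH}
M. R. Bridson and A. Haefliger, {\it Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem{EJ}
M. Ershov and A. Jaikin-Zapirain, Groups of positive weighted deficiency
and their applications, {\it J. Reine Angew. Math.} {\bf 677} (2013),
71--134.

\bibitem{FH}
E. Fioravanti and M. Hagen, Deforming cubulations of hyperbolic groups,
{\it J. Topol.} {\bf 14} (2021), 877--912.

\bibitem{FW}
D. Futer and D. T. Wise, Cubulating random quotients of hyperbolic
cubulated groups, arXiv:2106.04497.

\bibitem{Gas}
W. Gasch\"utz, Zu einem von B. H. und H. Neumann gestellten Problem,
{\it Math. Nachr.} {\bf 14} (1955), 249--252.

\bibitem{Hag}
F. Haglund, Isometries of CAT(0) cube complexes are semi-simple,
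arXiv:0705.3386.

\bibitem{HW}
F. Haglund and D. T. Wise, Special cube complexes,
{\it Geom. Funct. Anal.} {\bf 17} (2008), 1551--1620.

\bibitem{Har}
B. Hartley, On the normalizer condition and barely transitive permutation
groups, {\it Algebra and Logic} {\bf 13} (1974), 334--340.

\bibitem{HK}
B. Hartley and M. Kuzucuo\u{g}lu, Non-simplicity of locally finite barely
transitive groups, {\it Proc. Edinburgh Math. Soc.} {\bf 40} (1997),
483--490.

\bibitem{HrW}
G. C. Hruska and D. T. Wise, Finiteness properties of cubulated groups,
{\it Compos. Math.} {\bf 150} (2014), 453--506.

\bibitem{HsW}
T. Hsu and D. T. Wise, On linear and residual properties of graph
products, {\it Michigan Math. J.} {\bf 46} (1999), 251--259.

\bibitem{Kou}
E. I. Khukhro and V. D. Mazurov (eds), {\it Unsolved problems in group
theory: the Kourovka Notebook}, arXiv:1401.0300.

\bibitem{Kuz}
M. Kuzucuo\u{g}lu, On torsion-free barely transitive groups,
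{\it Turkish J. Math.} {\bf 24} (2000), 273--276.

\bibitem{NPS}
P. M. Neumann, C. E. Praeger and S. M. Smith, Some infinite permutation
groups and related finite linear groups, {\it J. Aust. Math. Soc.}
{\bf 102} (2017), 136--149.

\bibitem{Ol1}
A. Yu. Ol'shanskii, {\it Geometry of defining relations in groups},
Kluwer, 1991.

\bibitem{Ol2}
A. Yu. Ol'shanskii, On residualing homomorphisms and $G$-subgroups of
hyperbolic groups, {\it Internat. J. Algebra Comput.} {\bf 3} (1993),
365--409.

\bibitem{OA}
OpenAI, A torsion-free hyperbolic group that is not residually finite,
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Osin}
D. V. Osin, Small cancellations over relatively hyperbolic groups and
embedding theorems, {\it Ann. of Math.} {\bf 172} (2010), 1--39.

\bibitem{Sag}
M. Sageev, Codimension-1 subgroups and splittings of groups,
{\it J. Algebra} {\bf 189} (1997), 377--389.

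\end{thebibliography}

\end{document}
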